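# Irreducible Integrable Systems Have Rational Recursion Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hierarchy of commuting evolution equations is known to have a formal recursion operator, and Carpentier conjectured that it has a rational one. We prove that every irreducible hierarchy with non-degenerate leading terms has a non-constant rational hereditary recursion operator. This holds for partial differential and for differential-difference equations, in any number of fields and of any order. No conservation law, Lax pair, polynomiality or homogeneity is assumed, and for one field the hypotheses are automatic. We deduce a converse of Magri's theorem: if such a hierarchy preserves one non-degenerate Poisson structure, it preserves a pencil of them. Irreducibility cannot be dropped.

## 0. Introduction

Let $K$ be a field of characteristic $0$ containing variables $u_j=(u_{1,j},\dots,u_{\ell,j})$. We assume that $K$ has commuting partial derivatives in these variables, and that each of its elements depends on finitely many of them. We treat two cases together.

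* In the *differential case*, $j\ge0$. There is one more partial derivative $\partial/\partial x$, possibly zero, and $\Delta=\partial=\partial/\partial x+\sum u_{j+1}\,\partial/\partial u_j$.
* In the *difference case*, $j\in\mathbb Z$, and $\Delta=S$ is an automorphism with $S(u_j)=u_{j+1}$ and $S\circ\partial/\partial u_j=\partial/\partial u_{j+1}\circ S$.

The field $C$ of elements killed by all partial derivatives is assumed to be algebraically closed and fixed by $S$. We write $K[\Delta]$ for $K[\partial]$ or $K[S^{\pm1}]$, and $K(\Delta)\subset K((\Delta^{-1}))$ for its skew field of fractions. Operators are $\ell\times\ell$ matrices over these rings. Those over $K(\Delta)$ are called *rational*.

For $G\in K^\ell$ put
$$X_G=\sum_j\Delta^j(G)\frac{\partial}{\partial u_j},\qquad D_G=\sum_j\frac{\partial G}{\partial u_j}\Delta^j,\qquad \mathcal L_G(R)=X_G(R)-[D_G,R].$$
The bracket on $K^\ell$ is $\{F,G\}=X_F(G)-X_G(F)$. An operator $R$ is a *recursion operator* for $G$ if $\mathcal L_G(R)=0$. A rational operator $R=AB^{-1}$ is *hereditary* if $\mathcal L_{Ah}(R)=R\,\mathcal L_{Bh}(R)$ for all $h\in K^\ell$.

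Symmetries of arbitrarily high order produce a recursion operator in the form of a formal series. This goes back to [IS80], [SS84], [MSY87], and to [Adl14] in the difference case (see also [MNW21]). A formal series cannot be applied to a function, so one wants a rational operator. Rational recursion operators have been found equation by equation, often from a known Lax pair, and the global classifications [SW98], [MNW26] concern polynomial equations in one or two fields. Their theory was developed in [Car16] and, for difference operators, in [CMW18].

Carpentier conjectured that every scalar integrable system has such an operator [Car16, Conjecture 0.6], and proposed extending his theory to several fields. A related hypothesis, on linear invariant manifolds of the linearized equation, is stated in [HKS21]. This paper proves a general existence theorem.

**Definition 0.1.** An element $G$ is *non-degenerate of order* $n\geq1$ if $D_G=\sum_{k=-n'}^{n}g_k\Delta^k$, where $g_n$ is invertible, and either $n'=0$ or $g_{-n'}$ is invertible. An *integrable system* is an abelian subalgebra $W\subset K^\ell$ containing non-degenerate elements of arbitrarily high order. In the differential case we also ask that one of them, of order at least $2$, have a semisimple leading coefficient.

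The eigenvalues of that coefficient may be repeated, and need not be constant. The linearized flows act on the space of rows $V=K(\Delta)^{\ell}$ by the commuting operators
$$\nabla_G(\omega)=X_G(\omega)+\omega D_G,\qquad G\in W.$$

**Definition 0.2.** $W$ is *irreducible* if $0$ and $V$ are the only left $K(\Delta)$-subspaces of $V$ stable under all $\nabla_G$.

In other words, no rational gauge transformation makes the linearized hierarchy block triangular.

**Theorem 0.3.** *Let $W$ be an irreducible integrable system. There is a rational hereditary operator of positive degree which is a recursion operator for every $G\in W$.*

For $\ell=1$, irreducibility and the conditions on leading coefficients are automatic, after exchanging $S$ and $S^{-1}$ if necessary.

**Corollary 0.4.** *Every commuting family of scalar evolution equations of unbounded order, differential or differential-difference, has a common rational hereditary recursion operator which is not constant.*

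Magri's theorem [Mag78] derives commuting flows from two compatible Poisson structures. Theorem 0.3 gives a converse. We say that $G$ *preserves* $H$ if $X_G(H)=D_GH+HD_G^*$, as Hamiltonian flows do.

**Theorem 0.5.** *Suppose that an irreducible integrable system $W$ preserves an invertible skew-adjoint rational operator $H$. Then $W$ preserves a rational operator $H'\notin CH$ such that $H$ and all $H'+cH$, $c\in C$, are Poisson structures.*

The next statement confirms an expectation of Sakovich [Sak23].

**Proposition 0.6.** *There is a reducible integrable system with $\ell=2$ whose only rational recursion operators are the constants.*

Carpentier's conjecture also asks that $R$ be *integrable*, that is, a ratio of a pre-Hamiltonian pair. This is stronger than being hereditary, and we do not prove it. Nor do we claim that $R$ maps local symmetries to local ones.

In Section 2 we construct a formal recursion operator, and show that the hereditary and Poisson properties follow from invariance. The formal operator gives a spectral problem whose coefficients depend on infinitely many variables. In Section 3 we show that the dependence on remote variables has finite rank, and we remove it by enlarging the spectral problem. In Section 4 we make the spectral parameter algebraic. The theorems follow in Section 5, and Section 6 contains examples.

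## 1. Preliminaries

We fix an integrable system $W$ and a non-degenerate $F\in W$, with $D_F=\sum_{-m'}^mf_k\Delta^k$ and $f=f_m$. In the differential case we take $m\ge2$ and $f$ semisimple, and $\pi$ denotes the projection onto the centralizer of $f$ along the image of $\operatorname{ad}f$. Irreducibility is not used before Section 5.

### 1.1. Modules

We identify $\Omega=K[\Delta]^\ell$ with the space of one-forms $\sum a_jdu_j$, so that $\Omega\subset V\subset\widehat\Omega=K((\Delta^{-1}))^\ell$.

Let $K'\supset K$ be a field on which $\Delta$ and the $X_G$, $G\in W$, act and commute. A *module* over $K'$ is a vector space with commuting operators $\Delta$ and $\nabla_G$ obeying the Leibniz rule ($S$ is semilinear and bijective). Maps of modules commute with these operators. The endomorphisms of $V$ are the right multiplications by rational recursion operators for $W$.

We call $K'$ *admissible* if the partial derivatives extend to it, commute, and each element depends on finitely many variables. Then $\partial$ and $X_G$ act by the formulas above.

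We use two standard facts.

* A subspace of $K'^n$ stable under a family of derivations has a basis killed by them, namely its reduced echelon basis.
* Over a discretely valued field, consider commuting operators which obey the Leibniz rule for derivations that kill a uniformizer and map the valuation ring into its maximal ideal. An extension of spaces with stable lattices has a stable lattice. The joint eigenvalues on the reduction of a stable lattice, with their multiplicities, do not depend on the lattice.

**Lemma 1.1.** *Fix finitely many variables.*

(a) *There are finitely many non-degenerate $G_k\in W$ such that, for every non-degenerate $G\in W$, some $Z=X_G+\sum c_kX_{G_k}$ with $c_k\in K$ kills these variables.*

(b) *In the differential case, each $\partial/\partial u_{i,j}$ agrees on these variables with a $K$-combination of the $X_G$, $G\in W$.*

*Proof.* Part (a) is linear algebra. If (b) fails, some nonzero $\omega\in\Omega$ satisfies $\omega(G)=0$ for all $G\in W$. Taking Fréchet derivatives shows that $\omega D_G$ has bounded degree, which is false. ∎

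We use (a) only when the order $n$ of $G$ exceeds those of the $G_k$. We then say that $Z$ has order $n$, and put $\nabla_Z=\nabla_G+\sum c_k\nabla_{G_k}$.

### 1.2. Two multiplicity bounds

**Lemma 1.2.** *Let $\sigma,\sigma'$ be commuting linear bijections of degrees $w,w'>0$ of a $\mathbb Z$-graded vector space $\Lambda$, which has rank $r<\infty$ over the Laurent polynomials in $\sigma$. For nonzero polynomials $p,\chi$ and any $k$,*
$$\dim\Lambda/\big(p(\sigma)^k\Lambda+\chi(\sigma')\Lambda\big)\le r\deg p\,\deg\chi .$$
*The joint eigenvalues $(x,y)$ of $(\sigma,\sigma')$ on finite-dimensional quotients of $\Lambda$ satisfy $y^w=cx^{w'}$, with $c$ in a fixed finite set of nonzero scalars.*

*Proof.* Adjoin $t$ with $t^w=\sigma$. This multiplies dimensions by $w$. In a basis of degree $0$ we have $\sigma'=t^{w'}g$, with $g$ an invertible scalar matrix. This gives the second claim. The determinant of $\chi(t^{w'}g)$ is a product of $r\deg\chi$ polynomials $at^{w'}-b$ with $a\neq0$, whose nonzero roots are simple. Only the nonzero roots of $p(t^w)$ contribute to the quotient, and there are at most $w\deg p$ of them. ∎

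**Lemma 1.3.** *Two curves of the form $a+b\eta^n-c\nu^n=0$, with $abc\ne0$ and different exponents $n$, meet with multiplicity at most $2$ at each point where $\nu\eta\ne0$.*

*Proof.* On such a curve, $y=d\log\nu/d\log\eta=b\eta^n/(c\nu^n)$ differs from $0$ and $1$, and $dy/d\log\eta=ny(1-y)$. So if the first derivatives agree, the second ones do not. ∎

## 2. Hereditary Operators

### 2.1. Consequences of invariance

**Lemma 2.1.** *Fix $j$. The coefficients $t$ of the operators $T=t\Delta^j+\cdots$ with $\deg\mathcal L_F(T)\le j$ form a finite-dimensional space over $C$.*

*Proof.* In the difference case, $fS^m(t)=tS^j(f)$, and the fixed field of $S^m$ is $C$. In the differential case the two top coefficients of $[D_F,T]$ vanish. If $t_1$ is the next coefficient of $T$, this reads
$$[f,t]=0,\qquad mft'-jtf'+[f_{m-1},t]+[f,t_1]=0. \tag{2.1}$$
Differentiate the first equation and apply $\pi$ to the second. Together they express $t'$ linearly in terms of $t$. ∎

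An invertible skew-adjoint operator $H=AB^{-1}$ is *Poisson* when the two-form $J=H^{-1}$ is closed (cf. [DSK13]). By Cartan's formula this means
$$X_{Ah}(J)+JD_{Ah}+D_{Ah}^*J=D_{Bh}-D_{Bh}^*\qquad(h\in K^\ell).\tag{2.2}$$
For local operators, a statement like (b) below is proved in [KKV03].

**Proposition 2.2.** (a) *Every rational recursion operator for $F$ is hereditary.*

(b) *Every invertible skew-adjoint rational operator preserved by $F$ is Poisson.*

*Proof.* (a) Write $R=AB^{-1}$ with $A,B$ right coprime, and put $\Theta=B^{-1}(D_FB-X_F(B))$. Then
$$X_F(A)=D_FA-A\Theta,\qquad X_F(B)=D_FB-B\Theta. \tag{2.3}$$
By the Bézout identity, $\Theta$ has entries in $K[\Delta]$. With $\tilde h=X_F(h)-\Theta h$ we get $\{F,Ah\}=A\tilde h$ and $\{F,Bh\}=B\tilde h$. Hence $\mathcal N(h)=\mathcal L_{Ah}(R)-R\mathcal L_{Bh}(R)$ satisfies
$$\mathcal L_F(\mathcal N(h))=\mathcal N(\tilde h).$$
The terms containing $D_h$ cancel in $\mathcal N(h)$. So its degree is bounded, and its coefficients are differential or difference operators applied to $h$.

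Suppose that $\mathcal N\ne0$, and let $j$ be the largest degree of $\mathcal N(h)$. By Lemma 2.1, the coefficient of $\Delta^j$ stays in a finite-dimensional $C$-space. This is impossible, because a nonzero differential or difference operator has infinite-dimensional image.

(b) Write $H=AB^{-1}$ with $A,B$ right coprime, and put $\Theta=A^{-1}(D_FA-X_F(A))$. Now $X_F(B)=-D_F^*B-B\Theta$. So the Lie derivatives along $F$ of the vector $Ah$ and of the covector $Bh$ are $A\tilde h$ and $B\tilde h$. Let $\mathcal N(h)$ be $H$ times the difference of the two sides of (2.2). It has all the properties used in (a), so it vanishes. ∎

By (2.3), a rational recursion operator also gives a Lax pair $(A-zB)\psi=0$, $\psi_t=\Theta\psi$.

### 2.2. The formal recursion operator

We need the following version of the classical theorem.

**Proposition 2.3.** *There is a recursion operator $L=\sum_{p\ge0}l_p\Delta^{m-p}$ for all of $W$, with $l_0$ invertible. In the differential case, $l_p$ has differential order at most $p+m$.*

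*Proof.* Let $G\in W$ be non-degenerate of order $n\ge m$. Since $\mathcal L_F(D_G)=X_G(D_F)$, and likewise for $G=F$, Lemma 2.1 applies with $j=0$ to all powers of $D_G^mD_F^{-n}$. So the leading coefficient of this operator is algebraic over $C$.

Put $U=\nabla_G^m\nabla_F^{-n}$, acting on $\widehat\Omega$. Then $\chi(U)$ lowers degrees for some $\chi\in C[s]$ with $\chi(0)\ne0$. The $\chi$-adic completion of $C[s]$ contains an $n$-th root of $s$, so we can form $T=U^{1/n}\nabla_F$. This $C$-linear map commutes with $\Delta$ and with the action of $W$, and $T^n=\nabla_G^m$.

Let $j$ be the largest degree of the maps $[T,a]$, $a\in K$. We have $[\nabla_F,[T,a]]=[T,X_F(a)]$, and the same holds for $G$. So the symbol of $[T,a]$ in degree $j$ commutes with the symbols of $\nabla_F$, $\nabla_G$ and $T$. Hence $[T^n,a]$ has degree $j+m(n-1)$ for some $a$. But $[\nabla_G^m,a]$ has degree at most $(m-1)n$, so $j\le m-n$.

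It follows that $T$ differs from right multiplication by an operator $T_G$ by a map of degree at most $m-n$. The operator $T_G$ has degree $m$ and an invertible leading coefficient. For each fixed $G_1\in W$, $\deg\mathcal L_{G_1}(T_G)\to-\infty$ as $n\to\infty$.

Let $\Sigma\subset W$ be a finite set containing $F$, and let $k\ge p$. Consider the operators $T$ of degree at most $m$ with $\deg\mathcal L_{G_1}(T)\le-k$ for all $G_1\in\Sigma$, taken modulo degree less than $m-p$. They form a finite-dimensional $C$-space by Lemma 2.1. As $\Sigma$ and $k$ grow, these spaces decrease to a stable value $U_p$. The truncations $U_{p+1}\to U_p$ are onto, and $U_0$ contains an invertible matrix. Lifting it step by step gives $L$.

For the last claim, use induction on $p$. The coefficients of $\partial^{2m-p}$ and $\partial^{2m-p-1}$ in $\mathcal L_F(L)=0$ give (2.1) for $t=l_p$, with right-hand sides of orders at most $p+m$ and $p+m+1$. So $l_p'$ is a linear function of $l_p$, with coefficients of order at most $m+1$, plus a term of order at most $p+m+1$. Since $\partial$ raises the order by exactly one, $l_p$ has order at most $p+m$. ∎

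## 3. A Finite-Dimensional Spectral Problem

### 3.1. Tails

Let $\mathbb K=K((\varepsilon))$ and $\mathcal O=K[[\varepsilon]]$, with the $\varepsilon$-adic absolute value. Operators on $K$ act on $\mathbb K$ coefficientwise. Put $\lambda=\varepsilon^{-m\max(m',1)}$ and $q=|\lambda|^{1/m}$. If $m'\ge1$, put $\rho=|\lambda|^{1/m'}$. We set $|du_j|=q^j$ for $j\ge0$, and $|du_j|=\rho^{-j}$ for $j<0$ when $m'\ge1$. For a normed space $Y$, let $Y^\circ$ be its unit ball and $\overline Y=Y^\circ/\varepsilon Y^\circ$.

Let $\lambda$ act on $\widehat\Omega$ as right multiplication by $L$. Then $\widehat\Omega$ is a module over $K((\lambda^{-1}))$, with basis the entries of $du_0,\dots,du_{m-1}$. Let $E$ be its extension to $\mathbb K$, normed so that this basis is orthogonal. The natural surjection $\iota:\Omega_{\mathbb K}\to E$ is injective on $\Omega$. Its kernel $N$ is freely generated over $\mathbb K[\Delta]$ by the rows of
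$$P=\Delta^m-\sum_{i=0}^{m-1}A_i\Delta^i,\qquad A_0-\lambda l_0^{-1},\ A_1,\dots,A_{m-1}\in\operatorname{Mat}_\ell(\mathcal O).$$

From now on $G\in W$ denotes a non-degenerate element of order $n$. Let $a_G$ be $\nabla_G$ multiplied by the power of $\varepsilon$ of absolute value $q^{-n}$. It is an isometry of $E$, and $\Delta$ multiplies norms in $E$ by $q$. On any reduction, $\sigma_G$ denotes the $K$-linear map induced by $a_G$.

We have $\nabla_GP=\tilde GP$, where $\tilde G=(X_G(P)+PD_G)P^{-1}$ has entries in $\mathbb K[\Delta]$. In the difference case $\lambda^{-1}P\equiv-l_0^{-1}$ modulo $\varepsilon$, so
$$\tilde G=\sum_{k=-n'}^n\tilde g_kS^k,\qquad \tilde g_k\in\operatorname{Mat}_\ell(\mathcal O),\quad\tilde g_n=S^m(g_n).\tag{3.1}$$
In the differential case put $\nu=\varepsilon\partial$ and $\mathfrak m=(\varepsilon,\nu)\subset\mathcal O[\nu]$. The operator $\varepsilon^mP$ is monic in $\nu$ and congruent to $\nu^m-l_0^{-1}$ modulo $\varepsilon$. In particular it is invertible $\mathfrak m$-adically. Since $l_0$ commutes with $g_n$,
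$$\varepsilon^n\tilde G\in g_n\nu^n+\varepsilon\sum_{k<n}\operatorname{Mat}_\ell(\mathcal O)\nu^k,\qquad \varepsilon^n\tilde G\in\operatorname{Mat}_\ell(\mathfrak m^n).\tag{3.2}$$

A *tail* is a sum $\sum\theta_jdu_j$, with $\theta_j\in\mathbb K^\ell$ tending to $0$, taken modulo finite sums. Tails form a module $\mathbb T$. The differential $d:\mathbb K\to\mathbb T$ commutes with $\Delta$ and $W$. Its kernel $\mathbb K_0$ is the admissible field of series depending on finitely many variables.

A tail is *bounded* if $\|\theta\|=\limsup|\theta_j||du_j|$ is finite, and *null* if $\|\theta\|=0$. Let $\mathbb B$ be the Banach space of bounded tails modulo null tails.

Define
$$\Phi:N\to E\otimes\mathbb T,\qquad \sum b_i\omega_i\mapsto\sum\iota(\omega_i)\otimes db_i\qquad(b_i\in\mathbb K,\ \omega_i\in\Omega).$$
This is a $\mathbb K$-linear map of modules, because $d$ kills $K$ and $\iota$ kills $N$. The coordinates of $\theta=\Phi(P)\in(E\otimes\mathbb T)^\ell$ are the entries of the $-dA_i$, and
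$$\nabla_G\theta=\tilde G\theta\quad\text{for all }G.\tag{3.3}$$

**Lemma 3.1.** *In the difference case, a solution of (3.3) is zero unless $m'\ge1$ and $n'/n=m'/m$ for all $G$. It is always supported on $j<0$. In both cases $\Phi(P)$ is bounded, and a null solution of (3.3) is zero.*

*Proof.* We use repeatedly that a sequence of nonnegative numbers tending to $0$ is eventually zero if each late term is at most the supremum of the following ones.

*Difference case.* Write $\theta=\sum\theta_jdu_j$ with $\theta_j\in\operatorname{Mat}_\ell(E)$. For large $|j|$,
$$\nabla_G\theta_j+\sum_k\theta_{j-k}S^{j-k}(g_k)=\sum_k\tilde g_kS^k\theta_{j-k}.\tag{3.4}$$
For $j\gg0$, the term $k=n$ on the right gives $|\theta_{j-n}|\le\sup_{i>j-n}|\theta_i|$. So $\theta_j=0$ for $j\gg0$. If $n'=0$ for some $G$, the first term gives $|\theta_j|\le\sup_{i<j}|\theta_i|$ for $j\ll0$, and $\theta=0$.

Otherwise put $b_j=\rho^j|\theta_{-j}|$. Take (3.4) for $G=F$ at the index $-j$, and multiply norms by $\rho^jq^{-m}$. Two terms have norms exactly $b_j$ and $b_{j-m'}$. Each of the others is at most $c\,b_{j+k}$, where $-m'\le k\le m$, $c<1$, and $c\le\rho^{-k}$ when $k>0$. Hence $b_{j-m'}\le\sup_{i>j-m'}b_i$, and null solutions vanish.

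Suppose that $j$ is large and $b_j$ exceeds all earlier terms. The same estimate gives $k>0$ with $|\theta_{-j-k}|\ge|\theta_{-j}|$. For the least such $k$, the term $b_{j+k}$ again exceeds all earlier terms. Iterating contradicts $\theta_{-j}\to0$. So $\theta$ is bounded.

If $q^n\ne\rho^{n'}$, then $\|\nabla_G\theta\|=\max(q^n,\rho^{n'})\|\theta\|$. On the other hand $\|\tilde G\theta\|\le\max((q/\rho)^n,(\rho/q)^{n'})\|\theta\|$. So $\theta$ is null, and hence zero.

*Differential case.* The order bound in Proposition 2.3 is preserved by products and inverses. Expanding $\partial^m$ in the $\partial^iL^k$ therefore gives $\partial A_i/\partial u_j=O(\varepsilon^{j-2m})$. So $\Phi(P)$ is bounded.

Let $\theta=\sum\varepsilon^j\varphi_jdu_j$ be a null solution, and put $s_j=\sup_{i\ge j}|\varphi_i|$. By (3.2), the coefficient of $du_{j+m}$ in (3.3) for $G=F$ gives, for large $j$,
$$[\varphi_j,f]=mf\,\nu(\varphi_{j+1})+r_j,\qquad |r_j|\le\max(|\varepsilon||\varphi_{j+1}|,s_{j+2}).$$
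Here $m\ge2$ is used. Thus $|(1-\pi)\varphi_j|\le s_{j+1}$. Now apply $\pi$ to the equation with index $j-1$. Since $\nu$ is an isometry of $E$ commuting with $\pi$ modulo $\varepsilon$, we get $|\pi\varphi_j|\le\max(|\varepsilon||\varphi_j|,s_{j+1})$. So $|\varphi_j|\le s_{j+1}$, and $\theta=0$. ∎

### 3.2. The tails have finite rank

**Proposition 3.2.** *The entries of the $dA_i$ lie in a finite-dimensional submodule $\mathcal T$ of bounded tails, on which $\|\cdot\|$ is a norm.*

*Proof.* In the difference case we may assume that $m'\ge1$ and $n'/n=m'/m$ for all $G$. We then keep only tails supported on $j<0$. Let $L'$ be given by Proposition 2.3 with $S^{-1}$ in place of $S$. In the differential case let $L'=L$.

Right multiplication by $\lambda^{-1}L'$ is an endomorphism $\mu$ of the module of tails. Both $\mu$ and the $a_G$ are isometries of $\mathbb B$. Let $Y\subset E\otimes\mathbb B$ be the $\mathbb K[\mu]$-span of the image of $\Phi$. The main point is that a nonzero polynomial in $\mu$ kills $Y$.

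*Step 1. A subspace $Y'\subset E\otimes\mathbb B$ is finite-dimensional if each $y\in Y'$ satisfies $a_F^ky\to0$ as $k\to\infty$, and $a_Gy\to0$ as $n\to\infty$.*

Take finitely many orthonormal vectors in $Y'$. Their reductions are killed by a power of $\sigma_F$, and by $\sigma_G$ for $n$ large. So their coordinates in $\overline{\mathbb B}$ are killed by some $p(\sigma_F)^k$ and by $\chi(\sigma_G)$, where $p$ and $\chi$ are the characteristic polynomials of $-\sigma_F$ and $-\sigma_G$ on $\overline E$.

Now $\overline{\mathbb B}$ consists of sequences in $K^\ell$ modulo finite sequences. A solution of these two recurrences extends uniquely to a two-sided sequence. So the space of solutions is dual to a quotient as in Lemma 1.2. Its dimension is bounded independently of $k$ and $G$, which proves the claim.

*Step 2. The difference case.* Rescale $S$ by a power of $\varepsilon$ to an isometry $S_1$ of $E\otimes\mathbb B$. The $\mathcal O[\mu,S_1^{\pm1}]$-span of the entries of $\Phi(P)$ is bounded and spans $Y$. By (3.1) and (3.3), $a_G$ maps it into its multiple by a scalar of absolute value $\max(q^{-n},\rho^{-n},q^{-n'})$. So Step 1 applies to $Y$.

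*Step 3. The differential case.* The ball $N^\circ$ is generated over $\mathcal O[\nu]$ by the rows of $\varepsilon^mP$. On $\overline N=K[\nu]^\ell$ we have $\sigma_G=g_n\nu^n$. On $\overline{\mathbb B}$, the operator $\nu$ acts as the shift, which we denote by $\eta$, and $\sigma_G=g_n\eta^n$.

Substitute $a_F$ for $s$ in $\det(s-f\nu^m)$. By the Cayley–Hamilton theorem the resulting operator maps $N^\circ$ into $\varepsilon N^\circ$. Its reduction is therefore locally nilpotent on $\overline Y\subset\overline E\otimes\overline{\mathbb B}$. This reduction is a matrix over $K[\eta]$. Over an algebraic closure of $K$, its determinant is a product of polynomials
$$a+b\eta^m-c(a_1+\eta)^m,\qquad ca_1\neq0.\tag{3.5}$$
These are nonzero because $m\ge2$. So each element of $\overline Y$ is killed by a nonzero polynomial in $\eta$, and hence by one in $\nu$.

Fitting's lemma, applied modulo each power of $\varepsilon$, splits the closure of $Y$ as $Y_0\oplus Y_1$. Here $\nu^ky\to0$ for $y\in Y_0$, and $\nu$ is bijective on $\overline Y_1$. Both summands are $\mathbb K$-subspaces by the Leibniz rule. Both are stable under $\mu$ and $W$, which commute with $\nu$. Write $\Phi=\Phi_0+\Phi_1$ accordingly.

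By (3.2), $a_G(\mathfrak m^kN^\circ)\subset\mathfrak m^{k+n}N^\circ$. So Step 1 applies to the $\mathbb K[\mu]$-span of $\Phi_0(N)$.

It remains to show that the space of maps $\mathbb K[\mu]\Phi_1$ is finite-dimensional. Let $\Psi_1,\dots,\Psi_s$ be elements of it which are orthonormal for the operator norm. The commutator with $\nu$ maps $\mathcal O[\mu]\Phi_1$ into $\varepsilon\mathcal O[\mu]\Phi_1$. The commutator with $a_G$ maps it into $\varepsilon^n\mathcal O[\mu]\Phi_1$. So the reductions
$$\overline\Psi_i\in\operatorname{Hom}_K(\overline N,\overline E\otimes\overline{\mathbb B})$$
are killed by powers of the commutators with $\nu$ and $\sigma_F$. They are also killed by the commutator with $\sigma_G$ for all large $n$.

These commutators are square matrices of a fixed size $e$ over $K[\nu,\eta]$, where $\nu$ now acts on $\overline N$. Their determinants are products of $e$ factors of the respective forms
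$$a_1+\eta-\nu,\qquad a+b\eta^m-c\nu^m,\qquad a+b\eta^n-c\nu^n,$$
with all coefficients nonzero. By (3.5), the first two determinants have a finite set $\Sigma$ of common zeros. It does not depend on the $\Psi_i$. Points with $\nu\eta=0$ are not in the support of the $\overline\Psi_i$, because $\eta$ is bijective on $\overline{\mathbb B}$ and $\nu$ is bijective on $\overline Y_1$.

Apply Lemma 1.3 to two different large orders $n$. It shows that the coordinates of all the $\overline\Psi_i$ are killed by an ideal of $K[\nu,\eta^{\pm1}]$ of colength at most $2e^2|\Sigma|$. These coordinates are double sequences, and the space of those killed by such an ideal is dual to the quotient ring. Hence $s\le2e^3|\Sigma|$.

*Step 4.* Let $p$ be the monic minimal polynomial of $\mu$ on $Y$. Its coefficients lie in $\mathcal O$ because $\mu$ is an isometry. They lie in $C((\varepsilon))$ because $Y$ is stable under $\Delta$. So $p(\mu)\Phi(P)$ is a null solution of (3.3), and it vanishes by Lemma 3.1.

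Let $\mathcal T$ be the submodule of bounded tails killed by $p(\mu)$. Expand tails in powers of $L'$. This identifies them with a finite direct sum of copies of $\mathbb K\langle L'\rangle/\mathbb K[L']$, where $\mathbb K\langle L'\rangle$ denotes power series with coefficients tending to $0$. In each copy, multiplication by $p(\mu)$ embeds its kernel in $\mathbb K[L']/(p(\mu))$. So $\mathcal T$ is finite-dimensional.

Finally, $p$ is monic with coefficients in $\mathcal O$. So the equation $p(\mu)\theta=0$ bounds each remote $|\theta_j||du_j|$ by the supremum of the more remote ones. Hence null elements of $\mathcal T$ vanish. ∎

### 3.3. Removing the tails

**Proposition 3.3.** *$\Omega$ embeds in a finite-dimensional module over $\mathbb K_0$.*

*Proof.* If $\Phi(P)=0$, then $E$ itself is defined over $\mathbb K_0$. Otherwise let $\mathbb K_1=\{b\in\mathbb K:db\in\mathcal T\}$. This field is stable under $\Delta$ and $W$, and contains the coefficients of $P$. Shrinking $\mathcal T$, we may assume that it has a basis $dc_1,\dots,dc_s$. Define derivations $\delta_i$ of $\mathbb K_1$ by $db=\sum\delta_i(b)\,dc_i$.

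After finitely many variables are discarded, $\sum d(\delta_ib)\wedge dc_i=0$, and the $dc_i$ are still independent. By Cartan's lemma, the $\delta_i$ preserve $\mathbb K_1$ and commute. Their common kernel is $\mathbb K_0$. Since $d$ is equivariant, $\Delta$ and $W$ normalize their span.

Define submodules
$$N_k=\{\omega\in\Omega_{\mathbb K_1}:\ \iota(\delta^I\omega)=0\text{ for }|I|\le k\},\qquad N_{-1}=\Omega_{\mathbb K_1}.$$
The map $\omega\mapsto\sum_{|I|=k}\iota(\delta^I\omega)\otimes dc^I/I!$ identifies $\mathbb K\otimes(N_{k-1}/N_k)$ with a submodule $J_k\subset E\otimes\operatorname{Sym}^k\mathcal T$. Contraction with the dual space $\mathcal T^\vee$ maps $J_k$ into $J_{k-1}$. We claim that $J_k=0$ for large $k$.

Suppose not, and fix $G$ with $n>m$. The graded dual of $\bigoplus\overline J_k$ is an infinite-dimensional module over $\operatorname{Sym}(\overline{\mathcal T}^\vee)$, generated by $\overline E^\vee$. Over an algebraic closure of $K$, choose bases of $\overline{\mathcal T}^\vee$ and $\overline E^\vee$ consisting of joint generalized eigenvectors of $\sigma_F$ and $\sigma_G$. Some vector of the first basis acts non-nilpotently on some vector of the second. So $\overline J_k$ has a joint eigenvalue
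$$(\alpha_F+k\beta_F,\ \alpha_G+k\beta_G)$$
for every $k$. Here $\beta_F\ne0$, since $a_F$ is an isometry of $\mathcal T$.

The module $\mathbb K\otimes(N_{-1}/N_k)$ is an extension of the $J_i$, so it has a lattice stable under $a_F$ and $a_G$. The ball $\Omega_{\mathbb K}^\circ$ is stable under both operators and finitely generated over $\mathcal O[a_F]$. So its image is also a stable lattice. The eigenvalue above therefore occurs in a quotient of the graded space $\operatorname{gr}\Omega$. For large $k$ we may invert $\sigma_F$, and Lemma 1.2 gives
$$(\alpha_G+k\beta_G)^w=c\,(\alpha_F+k\beta_F)^{w'},$$
with $w'>w$ and $c\ne0$ in a finite set. Comparing degrees in $k$ gives a contradiction.

Thus the $N_k$ stabilize at a submodule of finite codimension. It is stable under the $\delta_i$, so it is defined over $\mathbb K_0$. It meets $\Omega$ trivially, because $N$ does. ∎

## 4. The Spectral Parameter

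**Proposition 4.1.** *Some nonzero submodule $M\subset\Omega$ embeds in a finite-dimensional module over a field of rational functions $K(z_1,\dots,z_d)$, where the $z_i$ are constants for $\Delta$ and $W$.*

Suppose that $M$ embeds in a finite-dimensional module $Q$ over an admissible field, and spans it. Choose a basis of $Q$ in $M$. The *coordinate field* $\mathcal Y$ is generated over $K$ by the coordinates of all elements of $M$. It does not depend on the basis, and it is stable under $\Delta$ and $W$. We regard $Q$ as a module over $\mathcal Y$.

### 4.1. The difference case

Here we use the fact that distant parts of the chain are independent. Take $M=\Omega$ and $Q$ as in Proposition 3.3, with a basis among the entries of the $du_j$, $|j|\le j_0$. By Lemma 1.1 choose $Z$, of order $n$, which kills the coordinates of $du_{j_0+1}$. Choose $k_0\ge0$ so that only powers $S^k$ with $k\ge-k_0$ occur in $\nabla_Z$.

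Let $y=(y_1,\dots,y_s)$ list the coordinates of the $du_j$ with $-j_0-k_0\le j\le j_0+n$. Applying $\nabla_Z$ to the expansion of $du_{j_0+1}$ shows that $du_{j_0+n+1}$ has coordinates in $K(y)$. Applying $S$ to the expansions of the $du_j$ then shows that $S(y_i)\in K(y)$.

Let $a=S^k(y_i)$ with $k$ large. Then $y$ has entries in $K'((\varepsilon))$ and $a\in K''((\varepsilon))$, where $K',K''\subset K$ are the fields of functions of two disjoint sets of variables. These fields are linearly disjoint over $C$.

Since $a\in K(y)$, there is a relation $a\,p_1(y)=p_2(y)$ with $p_1(y)\neq0$. Expanded in $\varepsilon$, it is a linear system over $K'\otimes K''$ for the coefficients of the polynomials $p_1,p_2$. So we may choose these coefficients in $K'\otimes K''$.

Choose a $C$-linear form $\phi:K'\to C$ such that $\phi\otimes1$, applied coefficientwise, does not kill $p_1(y)$. Applying it to the relation shows that $a$ lies in the compositum $K\cdot C((\varepsilon))$. This field is stable under $S^{\pm1}$, so it contains all the $y_i$.

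Thus $Q$ is defined over $K\cdot C_1$ for a finitely generated subfield $C_1\subset C((\varepsilon))$. The field $K\cdot C_1$ is finite over some $K(z_1,\dots,z_d)$ with $z_i\in C_1$. This proves Proposition 4.1 in the difference case. ∎

### 4.2. The differential case

Until the last paragraph of this section, $K$ is algebraically closed. Let $M_j$ be the space of elements of $M$ of degree at most $j$. If $Z$ has order $n$, the symbol $\sigma_Z:\operatorname{gr}_jM\to\operatorname{gr}_{j+n}M$ of $\nabla_Z$ is bijective for all $j\ge j_0$, where $j_0$ does not depend on $Z$.

**Lemma 4.2.** *The coordinate field $\mathcal Y$ is finitely generated over $K$ and admissible.*

*Proof.* Enlarge $j_0$ so that $M_{j_0}$ contains the basis and generates $M$ over $K[\partial]$. Let $\mathcal Y^{(j)}$ be generated by the coordinates of $M_j$. Choose $Z$, of order $n$, killing the coordinates of a basis of $M_{j_0+1}$. Applying $\nabla_Z$ to this basis gives $\mathcal Y^{(j_0+n+1)}=\mathcal Y^{(j_0+n)}$. This field is then stable under $\partial$, so it equals $\mathcal Y$. By Lemma 1.1(b) it is stable under the $\partial/\partial u_j$, and hence under $\partial/\partial x$. ∎

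All coordinates lie in a finitely generated $\partial$-stable $K$-algebra. So on a normal projective model of $\mathcal Y$, their poles lie on finitely many divisors. Since $\dim_KM=\infty$, the set $M\subset Q$ is unbounded for the valuation $v$ of one of these divisors.

Fix any such $v$. Its ring $\mathcal O_v$ is a localization of a finitely generated $K$-algebra. Let $r$ bound the differential orders of the generators and of a uniformizer $\varpi$. Below, $Z$ always kills $u_0,\dots,u_r$. It then preserves $\mathcal O_v$ and kills $\varpi$.

**Lemma 4.3.** *After adjoining a root of $\varpi$, there is a positive rational power $\epsilon$ of $\varpi$ with the following property. The $\mathcal O_v$-span $Q^\circ$ of the spaces $\epsilon^jM_j$ is a lattice in $Q$. For each $Z$ of order $n$, it is stable under $a_Z=\epsilon^n\nabla_Z$, and the reduction of $a_Z$ is not nilpotent.*

*Proof.* Fix one $Z$. Filter $Q$ by subquotients which are cyclic for $\nabla_Z$, each given by a monic polynomial in $\nabla_Z$. Take the least $s\ge0$ such that these polynomials, rewritten as monic polynomials in $\varpi^{ns}\nabla_Z$, have integral coefficients. Put $\epsilon=\varpi^s$. Then $a_Z$ has a stable lattice. Since $Q^\circ$ is finitely generated over $\mathcal O_v[a_Z]$, it is a lattice too.

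As $M$ is unbounded, $s>0$. By minimality of $s$, the reduction of $a_Z$ is not nilpotent. The reduction of $Q^\circ$ is a quotient of $\operatorname{gr}M$ over the residue field, and every $a_Z$ acts on it as $\sigma_Z$. Such an operator is nilpotent exactly when $\operatorname{gr}_jM$ maps to zero for all large $j$. This condition does not depend on $Z$. ∎

**Lemma 4.4.** *There is a pair $M\subset Q$, with $M\neq0$, whose coordinate field has transcendence degree $1$ over $K$.*

*Proof.* Pairs exist by Proposition 3.3. Choose one with $\dim Q$ minimal. Then $Q$ is simple over every admissible extension of $\mathcal Y$. Indeed, for a proper nonzero submodule $Q_1$, either $M\cap Q_1\neq0$ or $M$ embeds in $Q/Q_1$.

Fix $v$ and $r$ as above, and let $\mathcal Y_r\subset\mathcal Y$ be the subfield of elements of order at most $r$. Call a module *flat* if it is $\mathcal Y\otimes_{\mathcal Y_r}\Gamma_r$, where $\Gamma_r$ is finite-dimensional and has an integrable connection in the variables $x,u_0,\dots,u_r$. Here $\partial$ and $W$ act through their expressions in partial derivatives. Call a module *isotypic* if it is isomorphic to $Q\otimes\Gamma$ with $\Gamma$ flat.

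*Step 1. Every submodule of $Q\otimes\Gamma$ is $Q\otimes\Gamma'$, with $\Gamma'\subset\Gamma$ flat.*

Taylor expansion embeds $\mathcal Y$ in an admissible field with algebraically closed constants, namely a union of fraction fields of formal power series rings. Over this field $\Gamma$ has a horizontal basis. The module $Q$ is simple there, and its endomorphisms are constants, since their characteristic polynomials have constant coefficients. The claim follows over this field, and it descends to $\mathcal Y$.

So isotypic modules are closed under submodules, quotients, direct sums and tensor products with flat modules. For a finite-dimensional module $J$, let $\operatorname{rad}J$ be the smallest submodule with isotypic quotient. Surjections map radicals onto radicals. Since duals of flat modules are flat, $\operatorname{rad}(\Gamma\otimes J)=\Gamma\otimes\operatorname{rad}J$.

*Step 2. If a quotient $Q'$ of $M_{\mathcal Y}$ has a filtration with $k$ isotypic pieces, then $\dim Q'\le ck$, where $c$ depends only on $M$ and $Q$.*

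As a space with the operators $\nabla_Z$, each piece is a direct sum of copies of $Q$. So the span of the $\epsilon^jM_j$ is a lattice in $Q'$. Fix one $Z$, and let $p$ be the characteristic polynomial of $\sigma_Z$ on $\overline Q$. The part of $\overline{Q'}$ on which $\sigma_Z$ is invertible has dimension at least $\dim Q'/\dim Q$. It is killed by a power of $p(\sigma_Z)$.

Take $Z'$ of large order $n$, and let $\chi$ be the characteristic polynomial of the matrix of $a_{Z'}$ in a basis of $Q^\circ$. Since $a_{Z'}$ is linear modulo $\epsilon^n$, we have $\chi(a_{Z'})Q^\circ\subset\epsilon^nQ^\circ$. The lattices induced on the pieces of $Q'$ are commensurable with sums of copies of $Q^\circ$, and they do not depend on $Z'$. So for large $n$, the operator $\overline\chi(\sigma_{Z'})^k$ kills $\overline{Q'}$. Lemma 1.2 now gives the bound.

*Step 3.* Let $I$ be the kernel of the multiplication $\mathcal Y\otimes_K\mathcal Y\to\mathcal Y$. The modules $I^j/I^k$ are flat. Put $\Gamma=I/I^2$, the module of differentials of $\mathcal Y$ over $K$. The jet modules
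$$J^k(Q)=(\mathcal Y\otimes_KQ)/I^k(\mathcal Y\otimes_KQ)$$
have graded pieces $\operatorname{Sym}^j\Gamma\otimes Q$. By Step 1, the image of $M_{\mathcal Y}$ in $J^k(Q)$ has graded pieces $\Gamma_j\otimes Q$, with $\Gamma_j\subset\operatorname{Sym}^j\Gamma$. Also $\operatorname{rad}J^2(Q)=\Gamma^\flat\otimes Q$ for some $\Gamma^\flat\subset\Gamma$.

We claim that $\Gamma^\flat\Gamma_j\subset\Gamma_{j+1}$. Let $U\subset I^jJ^{j+2}(Q)$ be the preimage of $\Gamma_j\otimes Q$. Let $\tilde\Gamma_j\subset I^j/I^{j+2}$ be the preimage of $\Gamma_j$. Multiplication maps $\tilde\Gamma_j\otimes J^2(Q)$ onto $U$, so $\operatorname{rad}U=\Gamma^\flat\Gamma_j\otimes Q$. On the other hand, $U$ is the sum of an isotypic module and a submodule of the image of $M_{\mathcal Y}$. So $\operatorname{rad}U$ lies in that image, which proves the claim.

Hence $\Gamma_j\supset\operatorname{Sym}^j\Gamma^\flat$. By Step 2, $\sum_{j<k}\dim\Gamma_j=O(k)$. Therefore $\dim\Gamma^\flat\le1$.

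*Step 4.* By Step 2, $M_{\mathcal Y}$ has a largest isotypic quotient $Q'=Q\otimes\Gamma'$. It maps onto $Q$, so $M$ embeds in it. The module $J^2(Q')/(\Gamma^\flat\otimes Q')$ is a quotient of $(J^2(Q)/\operatorname{rad})\otimes J^2(\Gamma')$, and $J^2(\Gamma')$ is flat. So this module is isotypic, and the map from $M_{\mathcal Y}$ to it factors through $Q'$.

Let $\omega=\sum y_ie_i$ be the expansion of $\omega\in M$ in a basis of $Q'$ chosen in $M$. The element $1\otimes\omega-\sum y_i\otimes e_i$ maps to $\sum dy_i\otimes e_i$ in $J^2(Q')$. So all the $dy_i$ lie in $\Gamma^\flat$. The coordinate field of $Q'$ therefore has transcendence degree at most $1$. It is not $K$, because $\dim_KM=\infty$. ∎

The last step follows the idea of the Fuchs–Poincaré theory of first order equations without movable branch points. Its first part is a special case of [Sei66].

**Lemma 4.5.** *If $\mathcal Y$ has transcendence degree $1$, it contains an element $z\notin K$ with $\partial z=0$.*

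*Proof.* We examine $\partial$ at each place $v$ of the curve with function field $\mathcal Y$.

Suppose that $M$ is bounded at $v$. Choose in $M$ a basis of the lattice which it spans. The coordinates then generate a $\partial$-stable $K$-algebra $A\subset\mathcal O_v$ with fraction field $\mathcal Y$. Suppose that $v(\partial\varpi)=1-k$ with $k\ge2$. Then $v(\partial a)=v(a)-k$ whenever $v(a)>0$. By descent, $k$ divides the valuation of every nonzero element of $A$, which is impossible. So $\partial$ preserves $\mathcal O_v$.

Suppose that $M$ is unbounded at $v$. Let $A_G$ and $A_\partial$ be the matrices of $\nabla_G$ and $\partial$ in a basis of $Q^\circ$. By Lemmas 1.1(a) and 4.3, for large $n$ the matrix $\epsilon^nA_G$ is integral with non-nilpotent reduction. So $\tau=\operatorname{tr}A_G^k$ satisfies $v(\tau)=-nk\,v(\epsilon)$ for some $1\le k\le\dim Q$. Commutativity gives
$$\partial A_G+[A_\partial,A_G]=X_G(A_\partial).$$
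The right side is a $K$-combination of finitely many fixed partial derivatives, so it is bounded independently of $G$. Hence $v(\partial\tau/\tau)\ge n\,v(\epsilon)-\mathrm{const}$.

A suitable root $t$ of $1/\tau$ is a uniformizer of the completed ramified extension. By taking $n$ large, we can make $\partial t$ divisible by any given power of $t$. In particular $\partial$ preserves $\mathcal O_v$ and does not raise the order of poles at $v$.

Fix a place $v$ of the second kind and a large integer $h$. The functions whose only pole is at $v$, of order at most $h$, form a $\partial$-stable space of finite dimension greater than $1$. This space embeds in $K((t))/tK[[t]]$. For a suitable $t$, the derivation $\partial$ acts on its image coefficientwise. So it has a basis killed by $\partial$. ∎

Since $\partial z=0$, all partial derivatives of $z$ vanish, and $X_G(z)=0$ for every $G\in W$. As $\mathcal Y$ is finite over $K(z)$, Proposition 4.1 follows for algebraically closed $K$.

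For general $K$, the submodule $M$ and its embedding are defined over a finite Galois extension $K_1$. Shrinking $M$, we may assume that $K_1(\partial)M$ is irreducible. Then some Galois conjugates of $M$ form a direct sum $M'$ whose $K_1(\partial)$-span contains all the conjugates. This span is Galois stable, so $M'\cap\Omega\ne0$. The module $M'\cap\Omega$ embeds in a direct sum of conjugates of $Q$. This completes the proof of Proposition 4.1. ∎

## 5. Existence of Recursion Operators

*Proof of Theorem 0.3.* Since $V$ is irreducible, the rational recursion operators for $W$ form a division algebra $\mathcal R$. Suppose that $\mathcal R=C$.

Take $M\subset Q$ as in Proposition 4.1, and consider the map of modules $M\otimes_CC[z]\to Q$. Fix $0\ne\omega\in M$. The elements $\Delta^i\omega\otimes z^I$, with $0\le i\le k$ and $|I|\le k$, are independent over $K$. Their number grows like $k^{d+1}$. The coordinates of their images have a common denominator and numerators of degree $O(k)$ in $z$. So the images span a $K$-space of dimension $O(k^d)$, and the map has a nonzero kernel.

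The $K(\Delta)$-span of this kernel is a nonzero invariant subspace of $V\otimes_CC[z]$, which is a direct sum of copies of $V$. Since $\mathcal R=C$, it contains $V\otimes p$ for some nonzero $p\in C[z]$. So $p(z)B\omega=0$ in $Q$ for some nonzero $B\in K[\Delta]$. This contradicts the injectivity of $M\to Q$.

Thus there is $R\in\mathcal R\setminus C$, and it is transcendental over $C$. Suppose that $\deg R\le0$. Lemma 2.1, applied to the powers of $R$, gives a nonzero polynomial $p$ over $C$ with $\deg p(R)<0$. We then replace $R$ by $p(R)^{-1}$, which has positive degree. The operator is hereditary by Proposition 2.2. ∎

*Proof of Theorem 0.5.* The map $R\mapsto R^\sharp=HR^*H^{-1}$ is an anti-involution of $\mathcal R$. Take $R\notin C$. The elements $R+R^\sharp$ and $RR^\sharp$ are not both constant, for otherwise $R$ would be algebraic over $C$. So there is a non-constant $R_1=R_1^\sharp$. Put $H'=R_1H$. Each operator $H'+cH=(R_1+c)H$ is invertible, skew-adjoint and preserved by $W$. These operators and $H$ are Poisson by Proposition 2.2. ∎

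## 6. Examples

Corollary 0.4 needs no verification beyond the existence of the hierarchy. For several fields we give one example of each kind.

We use the following test. If a scalar operator $R$ is rational, then $BR$ is differential for some $B\ne0$. So the rows of the matrix $(\operatorname{res}\partial^iR\partial^j)_{i,j\ge0}$ are linearly dependent over $K$. Below, the symbol of $v^{(i)}\partial^j$ is $\xi^i\eta^j$, and two variables $\xi_1,\xi_2$ are used for quadratic coefficients.

### 6.1. The nonlinear Schrödinger hierarchy

Let $F=(u''+2u^2v,\,-v''-2uv^2)$. We check that its hierarchy is irreducible.

By symmetry, we may assume that an invariant line is spanned by $du+R\,dv$ with $\deg R\le0$. Invariance means
$$\partial^2R+R\partial^2-X_F(R)=2u^2-4uvR-4Ruv+2Rv^2R .$$
This determines $R$ recursively, with polynomial coefficients. Its part of lowest degree $R_2$ is quadratic in $u$, with symbol $1/((\eta+\xi_1)(\eta+\xi_2))$. For $j>i$,
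$$\operatorname{res}\partial^iR_2\partial^j=(-1)^{j+1}\sum_{a=i}^{j-1}u^{(a)}u^{(i+j-1-a)} .$$
Take $j$ large and look at products of two high derivatives. This shows that the rows are independent. Passing to minors, the same holds for $R$, so $R$ is not rational.

### 6.2. The Ibragimov–Shabat system

*Proof of Proposition 0.6.* Let $F=(u''+\frac12v^2,\,2v'')$. It belongs to the hierarchy
$$G_n=\big(2^{1-n}u^{(n)}+Q_n(v),\ v^{(n)}\big),$$
where $Q_n$ is quadratic with symbol $(\xi_1^n+\xi_2^n-2^{1-n}(\xi_1+\xi_2)^n)/(2(\xi_1-\xi_2)^2)$; see [IS80], [BSW01], [Sak23]. This is an integrable system, and $dv$ spans an invariant line. Sakovich showed that his operators linking consecutive members vary with $n$, and he expected that no rational recursion operator exists.

Let $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be a recursion operator for $F$. Comparing leading terms shows that $c=0$, and then that $a$ and $d$ have constant coefficients. The remaining equation has a unique solution $b$. It is linear in $v$, with symbol
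$$\frac{d(\eta)-a(\xi+\eta)}{(\eta-\xi)^2}.$$

Suppose that the operator is rational. Then $a$ and $d$ are rational functions, with denominators $p_1$ and $p_2$. The rational operator $p_1(\partial)\,b\,p_2(\partial)$ has symbol $w(\xi,\eta)/(\eta-\xi)^2$, with $w$ a polynomial. Its residues have symbols
$$2^i\xi^{i+j-1}\big((i/2+j)\,w+\xi\,w_\eta\big)(\xi,\xi).$$
Unless $w$ and $w_\eta$ vanish on the diagonal, these have distinct large degrees for $i$ in a fixed range and $j$ large. The rows would then be independent.

So $d(\xi)=a(2\xi)$ and $d'(\xi)=a'(2\xi)$. Hence $a'=0$, $d=a$ and $b=0$. ∎
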